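\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\T{\mathbb{T}}
\newcommand\ve{\varepsilon}
\newcommand\mg{\mathfrak{g}}
\newcommand\tW{\widetilde{W}}
\newcommand\tC{\widetilde{C}}
\newcommand\cY{\mathcal{Y}}
\newcommand\cK{\mathcal{K}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\bY{\mathbf{Y}}
\newcommand\bX{\mathbf{X}}
\newcommand\bF{\mathbf{F}}
\newcommand\by{\mathbf{y}}
\newcommand\ba{\mathbf{a}}
\newcommand\tp{\mathrm{top}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Weyl group invariants and $q$-characters]
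{Weyl group invariants and $q$-characters at roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the invariants of the birational Weyl group action which Inoue obtained from the periodic quivers $Q_m(\mg)$. For every finite dimensional simple Lie algebra $\mg$ and every root of unity, we prove that the rational functions in the variables of the $q$-characters form a Galois extension of the field generated by the fundamental $q$-characters. The Galois group is the Weyl group of $\mg$ or of its simply-laced unfolding, and we realize it in the cluster modular group of $Q_m(\mg)$. This solves the problem of Inoue and Yamazaki on generators of the invariant field. We also show that, with one exception, the Laurent polynomials invariant under this group are exactly the $q$-characters, and we treat the twisted types.
\end{abstract}

\maketitle

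\section{Introduction}

The characters of a finite dimensional simple Lie algebra $\mg$ span the ring of Laurent polynomials invariant under the Weyl group $W=W(\mg)$, and the fundamental characters generate this ring freely. For the quantum affine algebra $U_q(\hat\mg)$ the role of characters is played by the {\em $q$-characters} of Frenkel and Reshetikhin \cite{FR}, which are Laurent polynomials in variables $Y_{i,b}$. One would like to describe them too as the invariants of a Weyl group.

Following \cite{ILP,IIO}, Inoue \cite{I} realized $W$ in the cluster modular group of a periodic version $Q_m(\mg)$ of the Hernandez--Leclerc quiver \cite{HL}. When $q$ is a root of unity, she transferred the action to a field $\cY$ of rational functions in the $Y_{i,b}$, and proved that the $q$-characters are invariant. Inoue and Yamazaki \cite{IY} computed the invariant field of each simple reflection, and left open the problem of finding generators of $\cY^W$. For generic $q$, Frenkel and Hernandez \cite{FH} constructed an action of $W$ on a sum of completions, and proved that its invariant Laurent polynomials form the ring of $q$-characters.

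In this paper we determine the invariants for every $\mg$ and every root of unity $q=\ve$. Let $\ell$ be the rank of $\mg$, let $d'\in\{1,2,3\}$ be its lacing number, and let $N$ be the order of $\ve^2$. The field $\cY$ has $N\ell$ generators $y_v$, and to each of them corresponds a specialized fundamental $q$-character $\chi_v$. The indices $v$ are divided into circles, and each circle defines a reflection of $\cY$. We show that these reflections generate a Weyl group $\tW\supset W$. It equals $W$ unless $d'>1$ and $d'\mid N$. In that case, which is the one of \cite{I,IY} for non-simply-laced $\mg$, it is given by
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
\mg & B_\ell & C_\ell & F_4 & G_2\\ \hline
\text{type of }\tW & A_{2\ell-1} & D_{\ell+1} & E_6 & D_4\\
{[\tW:W]} & (2\ell-1)!! & \ell+1 & 45 & 16
\end{array}
\end{equation}
Our main result (Theorem \ref{thm:main}) is
$$
  \cY^{\tW}=\C(\chi_v).
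$$
Thus $\tW$ is the full group of birational symmetries of the $q$-characters. It follows that $\cY^W$ is freely generated by the $\chi_v$ when $\tW=W$, and is generated by the $\chi_v$ and one explicit Laurent polynomial otherwise (Corollary \ref{cor:IY}). This solves the problem of \cite{IY}. The proof is uniform in $\mg$. It counts the embeddings of $\cY$ into a field of Puiseux series, using the fact that the Jacobian of the $\chi_v$ is the Weyl denominator of $\tW$ (Proposition \ref{prop:jac}). The braid relations are a consequence of the count.

We give three applications. The first is to the cluster realization: the group $\tW$ embeds in the cluster modular group of $Q_m(\mg)$, and its invariant field in the $X$-variables has explicit free generators (Theorem \ref{thm:cluster}). The second is to Laurent polynomials: except for $(\mg,N)=(A_1,2)$, where it is false, the $\tW$-invariant Laurent polynomials form exactly the ring of $q$-characters. We also find all $W$-invariant Laurent polynomials, and there are more of them in the cases \eqref{eq:table} (Theorem \ref{thm:ring}). So the theorem of Frenkel and Hernandez has an analogue at roots of unity, but the group has to be enlarged. The third is to the twisted quantum affine algebras (Theorem \ref{thm:twisted}).

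We close the introduction with related work. In type $A$ the action is that of the geometric $R$-matrix \cite{ILP}, and the corresponding description of the invariants by loop symmetric functions goes back to Lam and Pylyavskyy; see \cite[\S4]{Lam} and \cite{BFPS}. The reflections attached to single circles appear in \cite{I,IY}. Relations between reflections along circles of different lengths are studied in \cite{MOT}. The unfolded diagrams in \eqref{eq:table} are familiar from Q-data \cite{FO}. For generic $q$ they also occur in the work of Zeitlin \cite{Z}, who extends a result of Francone and Leclerc and realizes the fundamental $q$-characters by a Miura transformation for the unfolded group. We do not use this realization.

\subsection*{Contents of the paper}
In \S2 we fix notation and recall what we need about $q$-characters. In \S3 we prove the main theorem. The three applications occupy \S4, \S5 and \S6.

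\section{Notation and Definitions}

\subsection{Lie algebras and the periodic lattice}

Set $S=\{1,\ldots,\ell\}$. Let $C_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$ be the Cartan matrix of $\mg$, and put $d_i=(\alpha_i,\alpha_i)/2$. We normalize $d_i=1$ for short roots, so that $d_i\in\{1,d'\}$. Write $i\sim j$ if $C_{ij}<0$, and set $d_{ij}=\min(d_i,d_j)$. Choose integers $\xi_i$ such that
$$
  \theta_{ij}:=\tfrac12(\xi_i-\xi_j+d_{ij})\in\Z \qquad (i\sim j).
$$
Fix $N\geq1$ and let $V=S\times\Z/N\Z$. We say that $v=(i,n)$ lies {\em over} $i$, and write $v^\pm=(i,n\pm d_i)$. Put
$$
  \cY=\C(y_v;\,v\in V),\qquad \bY=\Z[y_v^{\pm1};\,v\in V].
$$
Fix constants $c_v\in\C^\times$. For $v=(i,n)$ define
\begin{equation}\label{eq:X}
\begin{gathered}
  M_v(y)=\prod_{j\sim i}\ \prod_{s=0}^{-C_{ji}-1}y_{(j,\,n+\theta_{ij}+sd_j)},\qquad F_v=c_vM_v(y),\\
  X_v=\frac{F_v}{y_vy_{v^+}},\qquad z_v=y_v(1+X_v)=y_v+\frac{F_v}{y_{v^+}}.
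\end{gathered}
\end{equation}
The $q$-characters correspond to the case that all $c_v$ are $1$, which we write as $c=1$. General $c$ is needed in \S4 and \S5.

The setting of \cite{I,IY} is $c=1$ and $N=d'm$ with $m\geq2$, where $\theta_{ij}=d_{ij}$ for $j<i$ and $\theta_{ij}=0$ for $j>i$. In types $B_\ell$ and $F_4$ our index $n$ is twice theirs.

\subsection{Circles and the Weyl group $\tW$}

A {\em circle} is an orbit of $v\mapsto v^+$ in $V$. For a circle $P$, let $\by_P$, $\bF_P$ and $\bX_P$ be the products of the $y_v$, the $F_v$ and the $X_v$ over $v\in P$. Thus $\bX_P=\bF_P\,\by_P^{-2}$.

\begin{lem}\label{lem:cartan}
We have $\bX_P=\bigl(\prod_{v\in P}c_v\bigr)\prod_Q\by_Q^{-\tC_{QP}}$, where $Q$ runs over the circles and $\tC$ is a Cartan matrix of finite type. If $d'>1$ and $d'\mid N$, its type is given by \eqref{eq:table}. Otherwise $\tC=C$.
\end{lem}

\begin{proof}
If $d'=1$ or $d'\nmid N$, there is one circle over each node, and the claim is immediate from \eqref{eq:X}. In the remaining case there is one circle over each short node, and there are $d'$ circles over each long node. Let $P$ lie over $i$ and let $j\sim i$. If $d_i\geq d_j$, the variables over $j$ contribute to $\bF_P$ the factor $\by_Q$ for a single circle $Q$. If $d_i<d_j$, they contribute the product of the $\by_Q$ over all circles over $j$. Since $\theta_{ij}+\theta_{ji}=d_{ij}$, the matrix $\tC$ is symmetric. Its diagram consists of the short part of the Dynkin diagram, with $d'$ copies of the long part attached to it. This gives \eqref{eq:table}.
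\end{proof}

Let $\tW$ be the Weyl group of $\tC$, with simple reflections $s_P$. Let $\Lambda$ be its weight lattice, with fundamental weights $\omega_P$, simple roots $\alpha_P=\sum_Q\tC_{QP}\omega_Q$, and $\rho=\sum_P\omega_P$. The products $\prod_{P\text{ over }i}s_P$ for $i\in S$ generate a subgroup isomorphic to $W$ \cite[\S1]{St68}, which we identify with $W$.

As $\det\tC\neq0$, we can choose $b_P\in\C^\times$ so that the embedding $\C[\Lambda]\subset\cY$ given by
$$
  e^{\omega_P}=b_P\,\by_P\quad\text{satisfies}\quad e^{-\alpha_P}=\bX_P .
$$
When $c=1$ we take $b_P=1$. We put
$$
  \Delta=\prod_{v\in V}y_v\cdot\prod_{\alpha>0}(1-e^{-\alpha}),
$$
where $\alpha$ runs over the positive roots of $\tC$. This is a constant multiple of the Weyl denominator, so $s_P\Delta=-\Delta$. Finally, we set
$$
  \cZ_P=\C[y_u^{\pm1};\,u\notin P][z_v;\,v\in P],\qquad \delta_P=\by_P(1-\bX_P).
$$

\subsection{Leading terms}

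Let $h_i$ be the coprime positive integers for which $\sum_jh_jC_{ji}$ is positive and independent of $i$. Put $\deg y_{(i,n)}=h_i$. Then all $X_v$ have the same negative degree. For a nonzero Laurent polynomial $g$, let $g^\tp$ be its homogeneous part of highest degree, and let $\deg g$ be that degree. We have $z_v^\tp=y_v$, $\delta_P^\tp=\by_P$ and $\Delta^\tp=\prod_vy_v$.

The following two facts hold for any grading of a Laurent polynomial ring by degrees of the variables. We use them for $\deg$, and also for the total degree in a subset of the variables.

\begin{lem}\label{lem:top}
\begin{enumerate}
\item Let $g$ be polynomial in some of the variables $y_v$. Replacing each of these by a Laurent polynomial with top part $y_v$ does not change $g^\tp$.
\item Let $R\subset\C$ be a subring, and let $g_\mu$ be Laurent polynomials over $R$ whose top parts are distinct monomials with coefficient $1$. Then the $g_\mu$ are linearly independent. If a finite sum $\sum a_\mu g_\mu$ with $a_\mu\in\C$ has coefficients in $R$, then all $a_\mu\in R$.
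\end{enumerate}
\end{lem}

\begin{proof}
(1) Each monomial of $g$ changes only by terms of lower degree.
(2) Among the $g_\mu$ with $a_\mu\ne0$, take one of largest degree. Then $a_\mu$ is the coefficient of $g_\mu^\tp$ in the sum. Subtract $a_\mu g_\mu$ and repeat.
\end{proof}

\subsection{The $q$-characters}\label{subsec:q}

First let $q$ be generic, replace $V$ by $S\times\Z$, and take $c=1$. Put $y_{(i,n)}=Y_{i,q^{2n+\xi_i}}$. Then $X_{(i,n)}$ is the monomial $A^{-1}_{i,q^{2n+\xi_i+d_i}}$ of \cite{FR}, and these monomials are algebraically independent. For $j\in S$ set
$$
  \mathcal S_j=\Z[y_u^{\pm1};\,u\text{ not over }j][z_u;\,u\text{ over }j].
$$
We need the following facts from representation theory. Only variables of our lattice occur in them, because the algorithm of \cite[\S5]{FM1} does not leave the lattice.

\begin{thm}[{\cite[\S\S4--6]{FM1}}]\label{thm:FM}
The $q$-character of the fundamental representation with highest monomial $y_v$ is $y_v\Phi_v$, where $\Phi_v$ is a polynomial in the $X_u$ with integer coefficients and constant term $1$. It is the unique element of $\bigcap_j\mathcal S_j$ in which the only monomial without negative exponents is $y_v$, with coefficient $1$.
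\end{thm}

Now return to $V=S\times\Z/N\Z$ and general $c$. Reduce the indices in $\Phi_v$ modulo $N$, substitute the $X_u$ of \eqref{eq:X}, and define
$$
  \chi_v=y_v\Phi_v(X),\qquad \cK=\C(\chi_v;\,v\in V).
$$
Since $\chi_v^\tp=y_v$, the $\chi_v$ are algebraically independent by Lemma \ref{lem:top}. Hence $\cY/\cK$ is a finite extension.

\begin{lem}\label{lem:chiZ}
We have $\chi_v\in\cZ_P$ for every $v$ and every circle $P$.
\end{lem}

\begin{proof}
Let $P$ lie over $j$. On $S\times\Z$, the ring $\mathcal S_j$ is spanned by the products $M\prod_{u\text{ over }j}(1+X_u)^{a_u}$, where $M$ is a Laurent monomial whose exponents $a_u$ over $j$ are nonnegative. All monomials of such a product are congruent to $M$ modulo the group generated by the $X_u$. So $y_v\Phi_v$ is a combination of those products for which $M=y_vX^\beta$. Dividing by $y_v$ gives an identity
$$
  \Phi_v=\sum_\beta n_\beta\,X^\beta\prod_{u\text{ over }j}(1+X_u)^{a_u(\beta)}
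$$
in the independent variables $X_u$. Substitute the periodic $X_u$ of \eqref{eq:X} and multiply by $y_v$. Each term becomes a constant, times a monomial in the variables not over $j$, times $\prod_uz_u^{a_u(\beta)}$. This lies in $\cZ_P$.
\end{proof}

Let $c=1$, and let $\ve^2$ have order $N$. We identify $y_{(i,n)}$ with $Y_{i,\ve^{2n+\xi_i}}$. Frenkel and Mukhin \cite[\S3]{FM2} define an injective character map $\chi_\ve$ on the Grothendieck ring of the restricted specialization $U^{\mathrm{res}}_\ve(\hat\mg)$. Their description of its image gives
\begin{equation}\label{eq:image}
  \operatorname{Im}\chi_\ve\cap\bY=\bigcap_j\mathcal S_j ,
\end{equation}
where $\mathcal S_j$ is now formed with the periodic variables. This ring contains the $\chi_v$. The other variables $Y_{i,b}$ lie on translates of our lattice, to which the same results apply.

\section{The Weyl group action and its invariant field}

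\subsection{Reflections}

For $v$ in a circle $P$, put
$$
  f_v=1+X_v+X_vX_{v^-}+X_vX_{v^-}X_{v^{--}}+\cdots\qquad(|P|\text{ terms}).
$$
It satisfies
\begin{equation}\label{eq:f}
  f_v=X_vf_{v^-}+1-\bX_P .
\end{equation}
Following \cite{I,IY}, define $r_P(y_u)=y_u$ for $u\notin P$, and
\begin{equation}\label{eq:r}
  r_P(y_v)=y_vX_{v^-}\frac{f_{v^{--}}}{f_{v^-}}
  =y_v\Bigl(1-\frac{1-\bX_P}{f_{v^-}}\Bigr)\qquad(v\in P).
\end{equation}
The maps $r_P$ for the circles over one node $i$ commute, and their product $r_i$ is the generator of $W$ used in \cite{I}. The next lemma is essentially contained in \cite{I,IY}. We include a proof which covers all $N$ and $c$.

\begin{lem}\label{lem:rank1}
\begin{enumerate}
\item The map $r_P$ is an automorphism of $\cY$. It fixes $\cZ_P$ pointwise, and acts on $\C[\Lambda]$ as $s_P$.
\item The element $\tau_P=\by_P+\bF_P/\by_P$ equals $\prod_{v\in P}z_v$ plus a polynomial of lower degree in the $z_v$, with coefficients in $\Z[F_v;\,v\in P]$.
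\item The $s_P$-invariant elements of $\C[\Lambda]$ lie in $\cZ_P$, and the anti-invariant ones lie in $\delta_P\cZ_P$.
\item We have $\det(y_u\,\partial z_v/\partial y_u)_{u,v\in P}=\delta_P$.
\end{enumerate}
\end{lem}

\begin{proof}
Label $P$ by $k\in\Z/p\Z$, so that $k^+=k+1$.

(1) Write $y_k'$ for the right hand side of \eqref{eq:r}. Using \eqref{eq:f} twice,
$$
  y'_k+\frac{F_k}{y'_{k+1}}=y_k\,\frac{X_{k-1}f_{k-2}+f_k}{f_{k-1}}=y_k(1+X_k)=z_k .
$$
The $z_k$ and the $y_u$ $(u\notin P)$ are algebraically independent by Lemma \ref{lem:top}, hence so are the $y_k'$ and the $y_u$. Thus $r_P$ is an endomorphism of $\cY$ fixing $\cZ_P$. It is bijective because $\cY$ is finite over the fraction field of $\cZ_P$. The product of \eqref{eq:r} over $P$ is $r_P(\by_P)=\by_P\bX_P$, that is, $r_P(e^{\omega_P})=e^{\omega_P-\alpha_P}$.

(2) The matrix $L_k=\left(\begin{smallmatrix}z_k&-F_k\\1&0\end{smallmatrix}\right)$ sends $\binom{y_{k+1}}1$ to $y_{k+1}\binom{y_k}1$. So $L_1\cdots L_p$ has the eigenvalue $\by_P$ and the determinant $\bF_P$, and its trace is $\tau_P$.

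(3) Let $A=\C[\by_Q^{\pm1};\,Q\ne P]$. We have $2\by_P=\tau_P+\delta_P$, $2\bF_P/\by_P=\tau_P-\delta_P$ and $\delta_P^2=\tau_P^2-4\bF_P$. Hence $\C[\Lambda]=A[\tau_P]\oplus\delta_PA[\tau_P]$, and this is the decomposition into eigenspaces of $s_P$. Now use (2).

(4) With the variables outside $P$ held constant,
\begin{equation}\label{eq:dz}
  dz_k=y_k\,(d\log y_k-X_k\,d\log y_{k+1}).
\end{equation}
The determinant of this cyclic system is $\by_P(1-\bX_P)$.
\end{proof}

\subsection{The Jacobian of the fundamental $q$-characters}

For $N=1$, part (2) below is Steinberg's formula for the Jacobian of the fundamental characters \cite[\S8]{St65}.

\begin{prop}\label{prop:jac}
\begin{enumerate}
\item We have $\bigcap_P\cZ_P=\C[\chi_v;\,v\in V]$. In particular this ring contains $\C[\Lambda]^{\tW}$, and so it contains $\Delta^2$.
\item We have $\det(y_u\,\partial\chi_v/\partial y_u)_{u,v\in V}=\Delta$.
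\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $0\ne g\in\bigcap_P\cZ_P$. By Lemma \ref{lem:top}(1), applied to each circle, $g^\tp=H(y)$ has no negative exponents. In particular $\deg g\geq0$. The difference $g-H(\chi)$ lies in $\bigcap_P\cZ_P$ by Lemma \ref{lem:chiZ}, and it is zero or has smaller degree. Induction on the degree gives the equality. The rest follows from Lemma \ref{lem:rank1}(3).

(2) Let $J$ be the determinant. Lemma \ref{lem:chiZ}, Lemma \ref{lem:rank1}(4) and the chain rule show that $J\in\delta_P\cZ_P$ for all $P$. Also $\Delta\in\delta_P\cZ_P$ by Lemma \ref{lem:rank1}(3). If $J\neq\Delta$, it follows that $(J-\Delta)^\tp$ is a polynomial divisible by every $\by_P$, so its degree is at least $\deg\prod_vy_v$. But $J^\tp=\prod_vy_v=\Delta^\tp$, since $\chi_v^\tp=y_v$. This is a contradiction.
\end{proof}

When $c=1$, Proposition \ref{prop:jac}(1), Lemma \ref{lem:top}(2) and \eqref{eq:image} give
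\begin{equation}\label{eq:image2}
  \operatorname{Im}\chi_\ve\cap\bY=\Z[\chi_v;\,v\in V].
\end{equation}

\subsection{The invariant field}

\begin{thm}\label{thm:main}
Let $\mg$, $N\geq1$ and $c$ be arbitrary.
\begin{enumerate}
\item The assignment $s_P\mapsto r_P$ defines a faithful action of $\tW$ on $\cY$.
\item The extension $\cY/\cK$ is Galois with group $\tW$. That is,
$$
  \cY^{\tW}=\C(\chi_v;\,v\in V).
$$
\end{enumerate}
\end{thm}

\begin{proof}
Let $G$ be the group generated by the $r_P$. It fixes $\cK$ by Lemmas \ref{lem:chiZ} and \ref{lem:rank1}, and its action on $\C[\Lambda]$ gives a surjection $G\to\tW$.

Let $\nu_0$ be the valuation of $\cY$ which equals $-\deg$ on Laurent polynomials. Choose a Laurent monomial $t$ in the $\chi_v$ of degree $-1$. Let $\kappa$ be the field generated over $\C$ by the Laurent monomials in the $\chi_v$ of degree $0$. Then $\cK=\kappa(t)$, and $\cK$ is a subfield of the algebraically closed field of Puiseux series
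$$
  \Omega=\bigcup_{n\geq1}\bar\kappa((t^{1/n})).
$$
By Lemma \ref{lem:top}(1), the order in $t$ agrees with $\nu_0$ on $\cK$.

There are exactly $[\cY:\cK]$ embeddings $\iota:\cY\to\Omega$ over $\cK$, and $G$ acts freely on them by composition. Call $\iota$ {\em dominant} if $\ord\iota(\bX_P)\geq0$ for all $P$. Since $\lambda\mapsto\ord\iota(e^\lambda)$ is a linear form on $\Lambda$, every $G$-orbit contains a dominant embedding. We shall prove that
\begin{equation}\label{eq:claim}
  \text{there is only one dominant embedding.}
\end{equation}
This implies the theorem. Indeed, there is then a single orbit, so $|G|=[\cY:\cK]$ and $\cY/\cK$ is Galois with group $G$. If $w\in G$ acts trivially on $\C[\Lambda]$ and $\iota$ is dominant, then $\iota\circ w$ is dominant, so $w=1$. Hence $G\cong\tW$.

To prove \eqref{eq:claim}, let $\iota$ be dominant and put $\nu=\ord\circ\,\iota$. The valuations $\nu$ and $\nu_0$ agree on $\cK$. We show in three steps that they agree on $\cY$.

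\smallskip
{\em Step 1: $\nu(\by_P)=\nu_0(\by_P)$ for every $P$.}
The polynomial $\prod_{\mu\in\tW\omega_P}(T-e^\mu)$ has coefficients in $\cK$ by Proposition \ref{prop:jac}(1). The smallest valuation of a root is determined by the Newton polygon, so it is the same for $\nu$ and $\nu_0$. Every $e^\mu$ is $e^{\omega_P}$ times a product of nonnegative powers of the $\bX_Q$, and both valuations are nonnegative on the $\bX_Q$. So for both of them the smallest value is taken at $e^{\omega_P}$.

\smallskip
{\em Step 2: every term of a Laurent polynomial $g$ has $\nu$-value at least $\nu(g)$.}
Consider the derivations $D_v=\chi_v\,\partial/\partial\chi_v$ of $\cK$. They extend uniquely to $\cY$. Each $D_v$ preserves $\kappa$, and $D_vt=n_vt$ for some integer $n_v$. Extend $D_v$ to $\bar\kappa$, and then to $\Omega$ by
$$
  D_v\Bigl(\sum_sa_st^s\Bigr)=\sum_s(D_va_s+sn_va_s)\,t^s .
$$
This derivation does not decrease the order. The two derivations $D_v\circ\iota$ and $\iota\circ D_v$ from $\cY$ to $\Omega$ agree on $\cK$, so they are equal. Therefore
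\begin{equation}\label{eq:D}
  \nu(D_vg)\geq\nu(g)\qquad(g\in\cY).
\end{equation}

Put $E_u=y_u\,\partial/\partial y_u$. Then $D_v=\sum_um_{vu}E_u$ with $m_{vu}=D_v(y_u)/y_u$, and $\nu(m_{vu})\geq0$ by \eqref{eq:D}. The inverse of the matrix $(m_{vu})$ is $(E_u(\chi_v)/\chi_v)$. By Proposition \ref{prop:jac}(2), the determinant of this inverse is $\Delta/\prod_v\chi_v$. Its square lies in $\cK$ and has $\nu_0$-value $0$, so the determinant has $\nu$-value $0$. Hence $(m_{vu})$ is invertible over the valuation ring of $\nu$, and \eqref{eq:D} also holds with $E_u$ in place of $D_v$.

Distinct Laurent monomials are joint eigenvectors of the $E_u$ with distinct integer eigenvalues. By interpolation, each term of $g$ is obtained by applying to $g$ a polynomial in the $E_u$ with rational coefficients. This proves Step 2.

\smallskip
{\em Step 3: $\nu=\nu_0$.}
Since $y_v$ is a term of $\chi_v$, Step 2 gives
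$$
  \nu(y_v)\geq\nu(\chi_v)=\nu_0(\chi_v)=\nu_0(y_v).
$$
By Step 1 the sum of these inequalities over any circle is an equality. So $\nu(y_v)=\nu_0(y_v)$ for all $v$. By Step 2 the $\nu$-value of a Laurent polynomial is the smallest value of its terms, and hence $\nu=\nu_0$.

\smallskip
Finally, $\cK$ is dense in $\cY$ for $\nu_0$. Indeed, write $g\in\cY^\times$ as a ratio of polynomials and replace each $y_v$ by $\chi_v$. The result $\hat g\in\cK$ satisfies $\nu_0(g-\hat g)\geq\nu_0(g)+1$ by Lemma \ref{lem:top}(1), and we can iterate. Now let $\iota$ and $\iota'$ be dominant, and let $g\in\cY$. For any $a\in\cK$, Step 3 gives
$$
  \ord\bigl(\iota(g)-\iota'(g)\bigr)=\ord\bigl(\iota(g-a)-\iota'(g-a)\bigr)\geq\nu_0(g-a).
$$
The right hand side can be made arbitrarily large. So $\iota=\iota'$, which proves \eqref{eq:claim}.
\end{proof}

\begin{cor}\label{cor:IY}
We have $\cY=\cK(\by_P;\,P\text{ a circle})$. For every subgroup $H\subset\tW$ we have $\cY^H=\cK(\Theta_H)$, where $\Theta_H=\sum_{w\in H}e^{w\rho}$. In particular, the invariant field of Inoue's action is
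$$
  \cY^W=\begin{cases}
  \C(\chi_v;\,v\in V)&\text{if $d'=1$ or $d'\nmid N$},\\
  \C(\chi_v;\,v\in V)(\Theta_W)&\text{otherwise}.
  \end{cases}
$$
In the second case the degree of $\Theta_W$ over $\cK$ is the index in \eqref{eq:table}.
\end{cor}

\begin{proof}
The group $\tW$ acts faithfully on $\Lambda$. The weights $w\rho$ are distinct, so the stabilizer of $\Theta_H$ is $H$. Now apply the Galois correspondence.
\end{proof}

\begin{example}
Let $\mg=B_2$, $(d_1,d_2)=(2,1)$, $(\xi_1,\xi_2)=(0,1)$, $N=2$ and $c=1$. Write $y_{in}$ for $y_{(i,n)}$, and put
$$
  (x_1,x_2,x_3,x_4)=\Bigl(y_{10},\ \frac{y_{20}y_{21}}{y_{10}},\ \frac{y_{11}}{y_{20}y_{21}},\ \frac1{y_{11}}\Bigr),
  \qquad x_1x_2x_3x_4=1 .
$$
Then
\begin{align*}
  \chi_{10}&=1+\textstyle\sum_kx_k, & \chi_{20}&=y_{20}(1+x_3)(1+x_4),\\
  \chi_{11}&=1+\textstyle\sum_kx_k^{-1}, & \chi_{21}&=y_{21}(1+x_1^{-1})(1+x_2^{-1}).
\end{align*}
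Since $\chi_{20}\chi_{21}=\prod_k(1+x_k)$, the field $\cK$ is generated by $\chi_{20}$ and the symmetric functions of the $x_k$. The Galois group is $\mathfrak S_4$, in which $W(B_2)$ has index $3$.
\end{example}

\begin{remark}
We do not know whether $\cY^W$ is purely transcendental over $\C$ in the cases \eqref{eq:table}.
\end{remark}

\section{Application to the cluster realization}

Let $N=d'm$ with $m\geq2$, and choose the $\theta_{ij}$ as in \cite{I}. The quiver $Q_m(\mg)$ has the vertex set $V$ and the arrows
$$
  v\to v^+,\qquad (i,n)\to(j,\,n+\theta_{ij}-d_j)\quad(i\sim j),
$$
where opposite arrows cancel. For each circle $P$, a sequence $R(P)$ of mutations and a transposition which preserves $Q_m(\mg)$ is defined in \cite[\S3.2]{I}. Its action on the $X$-variables is as follows \cite[Theorem 3.3, Lemma 3.4]{I}. Write $P=\{v_k\}$ with $v_k^+=v_{k+1}$. Then
\begin{equation}\label{eq:R}
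  R(P)^*X_{v_k}=\frac{f_{v_k}}{X_{v_{k-1}}f_{v_{k-2}}},\qquad
  R(P)^*X_u=X_u\,X_{v_1}\cdots X_{v_{k-1}}\frac{f_{v_0}}{f_{v_{k-1}}} .
\end{equation}
In the second formula $u\notin P$ is joined to $P$ by the two arrows $u\to v_1$ and $v_k\to u$. The variables at vertices not joined to $P$ are fixed.

Regard the $X_v$ as independent variables, and define
$$
  \Xi_v=X_v\,\frac{M_v(\Phi)}{\Phi_v\Phi_{v^+}}\in\Q(X),
$$
where $M_v(\Phi)$ is obtained from $M_v(y)$ by replacing each $y_u$ by $\Phi_u(X)$. For example, $\Xi_n=X_n/((1+X_n)(1+X_{n+1}))$ for $\mg=A_1$.

\begin{thm}\label{thm:cluster}
The $R(P)$ generate a subgroup of the cluster modular group of $Q_m(\mg)$ which is isomorphic to $\tW$. Its invariant field in $\C(X_v;\,v\in V)$ is freely generated by the $\Xi_v$.
\end{thm}

\begin{proof}
Choose the $c_v$ algebraically independent over $\Q$. Then the elements $X_v$ of \eqref{eq:X} and the $y_v$ are together algebraically independent over $\Q$, and $\Q(X,y)=\Q(c,y)$.

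If $u$ is joined to $P$ by $u\to v_1$ and $v_k\to u$, then the variables of $P$ occur in $F_u$ through the product $y_{v_2}\cdots y_{v_k}$. If $u\notin P$ is not joined to $P$, they do not occur. Substituting \eqref{eq:r} in \eqref{eq:X}, we therefore obtain exactly \eqref{eq:R}. So $r_P=R(P)^*$ on $\Q(X)$.

By Theorem \ref{thm:main}, the $R(P)^*$ satisfy the Coxeter relations of $\tW$ on the $X$-variables. A mutation sequence which fixes the quiver and the $X$-variables also fixes the tropical $X$-seed. It is then trivial by the periodicity theorem (\cite{IIKKN}, \cite[Theorem 2.2]{I}). Thus the relations hold in the cluster modular group. There are no further relations, since $\tW$ acts faithfully on the group generated by the $\bX_P=e^{-\alpha_P}$.

Next, $\Xi_v=c_vM_v(\chi)/(\chi_v\chi_{v^+})$. So $\Xi_v$ is invariant, and $\Q(c,\chi)=\Q(\Xi,\chi)$. Since $\chi_v=y_v\Phi_v(X)$, we also have $\Q(c,y)=\Q(X,\chi)$, and the $\chi_v$ are algebraically independent over $\Q(X)$. The degree of a rational map is unchanged by extending the ground field. Hence
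$$
  [\Q(X):\Q(\Xi)]=[\Q(c,y):\Q(c,\chi)]=[\cY:\cK]=|\tW|.
$$
For the same reason the degree is $|\tW|$ over $\C$, and the second claim follows.
\end{proof}

\section{Application to invariant Laurent polynomials}

In this section $c=1$, except in Lemma \ref{lem:laurent}. The group $\tW$ does not preserve $\bY$, and for a subgroup $H$ we write $\bY^H=\bY\cap\cY^H$. Let $\mathcal E$ be the set of $\ba\in\Z_{\geq0}^V$ which vanish at some vertex of every circle. Every Laurent monomial is uniquely of the form $y^\ba e^\lambda$ with $\ba\in\mathcal E$ and $\lambda\in\Lambda$.

\begin{thm}\label{thm:ring}
Assume $(\mg,N)\neq(A_1,2)$. Then
\begin{enumerate}
\item $\bY^{\tW}=\Z[\chi_v;\,v\in V]=\operatorname{Im}\chi_\ve\cap\bY$,
\item $\bY^W=\bigoplus_{\ba\in\mathcal E}\chi^\ba\,\Z[\Lambda]^W$.
\end{enumerate}
\end{thm}

The assumption is necessary: for $(A_1,2)$ the element $y_{(1,0)}/y_{(1,1)}=\chi_{(1,0)}/\chi_{(1,1)}$ is invariant. In the cases \eqref{eq:table} the second ring contains $\Theta_W$, so it is strictly larger than the first.

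\subsection{The case of one circle}

Here the variables $y_k$ are indexed by $k\in\Z/p\Z$. We put $\by=\prod_ky_k$, and degree means total degree.

\begin{lem}\label{lem:crit}
Let $\phi=(\phi_k)$ be Laurent polynomials over $\C$. Assume that the highest degree part of $\phi_k$ is $y_k$, and that its lowest degree part is a nonzero multiple of $y_{k+s}^{-1}$, with $s$ independent of $k$. Assume also that each component $E$ of the critical locus of $\phi:(\C^\times)^p\to\C^p$ has a smooth point at which $\phi|_E$ is an immersion. Then $\C(\phi)\cap\C[y^{\pm1}]=\C[\phi]$.
\end{lem}

\begin{proof}
By the last assumption, the image of every hypersurface of the torus has dimension $p-1$. Suppose that $A(\phi)/B(\phi)$ is a Laurent polynomial, where $A$ and $B$ are coprime polynomials. The zero set of $B(\phi)$ is mapped into $\{A=B=0\}$, which has codimension at least two. So this zero set is empty, and $B(\phi)$ is a monomial. Its highest and lowest degrees are $\deg B$ and $-\deg B$. Hence $B$ is constant.
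\end{proof}

\begin{lem}\label{lem:laurent}
Let $F_k\in\C^\times$, and exclude the case $p=2$, $F_1=F_2$. Let $z_k=y_k+F_k/y_{k+1}$, and let $r$ be the reflection \eqref{eq:r}.
\begin{enumerate}
\item The $r$-invariant Laurent polynomials form the ring $\C[z]$.
\item If $g$ and $r(g)$ are both Laurent polynomials, then $g$ is a linear combination of the elements $z^\ba\by^n$, where $n\in\Z$ and $\ba\in\Z_{\geq0}^p$ has a zero entry.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\bF=\prod_kF_k$ and $\delta=\by-\bF/\by$. By Lemma \ref{lem:rank1}(4), the critical locus of $z$ is $\{\delta=0\}$. Its components are the two hypersurfaces $E=\{\by=\eta\}$ with $\eta^2=\bF$.

We claim that no $f_k$ vanishes identically on $E$. For $p=1$ we have $f_k=1$. For $p=2$ we have $f_k=1+F_k/\eta$ on $E$, and $\eta=-F_k$ would imply $F_1=F_2$. For $p\geq3$, no monomial of $f_k$ other than $1$ is a multiple of a power of $\by$. So the restriction of $f_k$ to the coset $E$ has constant term $1$. This proves the claim.

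(1) By \eqref{eq:dz}, at a point of $E$ the kernel of $dz$ is spanned, in logarithmic coordinates, by
$$
  (X_1\cdots X_{p-1},\ X_2\cdots X_{p-1},\ \ldots,\ X_{p-1},\ 1).
$$
The sum of its entries is $f_{p-1}$. So the kernel is not tangent to $E$ at a general point, and Lemma \ref{lem:crit} applies. By Theorem \ref{thm:main} for $\mg=A_1$, $N=p$ and $c_k=F_k$, the invariant field of $r$ is $\C(z)$. This proves (1).

(2) Put $g_\pm=(g\pm r(g))/2$. The claim and the last expression in \eqref{eq:r} show that $r$ fixes a general point of each $E$. So $g_-$ vanishes on $\{\delta=0\}$. As $\delta$ is squarefree, $g_-/\delta$ is a Laurent polynomial, and it is invariant. By (1), $g\in\C[z]+\delta\,\C[z]\subset\C[z,\by^{\pm1}]$. Lemma \ref{lem:rank1}(2) allows us to remove the multiples of $\prod_kz_k$, by induction on the degree in $z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ring}}

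We first check that $F_v\neq F_{v^+}$ on every circle of length two. Let $v$ lie over $i$, so that $N\nmid d_i$. By the assumption $\mg\ne A_1$, so there is a node $j\sim i$. If $C_{ji}=-1$, then $F_v$ and $F_{v^+}$ contain different variables over $j$. Otherwise $F_v$ contains $d_i$ consecutive variables over $j$. As $N\nmid d_i$, this multiset is not invariant under any nonzero shift of $\Z/N\Z$, and again $F_v\neq F_{v^+}$.

\smallskip
(1) Let $g\in\bY^{\tW}$ and let $P$ be a circle. Embed $\Z[y_u^{\pm1};\,u\notin P]$ in $\C$ by sending the variables to algebraically independent numbers. Lemma \ref{lem:laurent}(1) shows that $g$ is a polynomial in the $z_v$ $(v\in P)$. By Lemma \ref{lem:top}(2) its coefficients lie in the embedded ring, so $g\in\cZ_P$. Proposition \ref{prop:jac}(1) and Lemma \ref{lem:top}(2) now give $g\in\Z[\chi_v]$. The reverse inclusion is clear, and the second equality is \eqref{eq:image2}.

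\smallskip
(2) The sum is direct by Lemma \ref{lem:top}(2), and it is contained in $\bY^W$. For $\lambda=\sum_P\lambda_P\omega_P$, put $\bar\lambda=(\bar\lambda_i)_{i\in S}$ with $\bar\lambda_i=\sum_{P\text{ over }i}\lambda_P$. By the proof of Lemma \ref{lem:cartan}, the map $\lambda\mapsto\bar\lambda$ intertwines the action of $W$ with its action on the weight lattice of the Cartan matrix $C$, or of ${}^tC$ in the cases \eqref{eq:table}. The degree of $e^\lambda$ is a linear function of $\bar\lambda$, which is positive on the simple roots and on the fundamental weights of that lattice.

Let $0\neq g\in\bY^W$ and fix $i\in S$. Embed $\Z[y_u^{\pm1};\,u\text{ not over }i]$ in $\C$ as above. For each circle $P$ over $i$ put $A_P=\C[y_v^{\pm1};\,v\in P]$. Then
$$
  g=r_i(g)\in\bigotimes_PA_P\ \cap\ \bigotimes_Pr_P(A_P)=\bigotimes_P\bigl(A_P\cap r_P(A_P)\bigr).
$$
By Lemmas \ref{lem:laurent}(2) and \ref{lem:top}(2), $g$ is an integer combination of the elements
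$$
  g_{\ba,\lambda}=e^\lambda\prod_{v\text{ over }i}z_v^{a_v}\prod_{v\text{ not over }i}y_v^{a_v}\qquad(\ba\in\mathcal E,\ \lambda\in\Lambda).
$$
These have the distinct top parts $y^\ba e^\lambda$, and $r_i(g_{\ba,\lambda})=g_{\ba,r_i\lambda}$. So $g_{\ba,\lambda}$ and $g_{\ba,r_i\lambda}$ have the same coefficient in $g$. Moreover $\deg e^\lambda-\deg e^{r_i\lambda}$ has the sign of $\bar\lambda_i$. Write $g^\tp=\sum n_{\ba,\lambda}\,y^\ba e^\lambda$. It follows that whenever $n_{\ba,\lambda}\neq0$,
$$
  \bar\lambda_i\geq0,\qquad\text{and}\qquad n_{\ba,r_i\lambda}=n_{\ba,\lambda}\ \text{ if }\ \bar\lambda_i=0 .
$$

This holds for every $i$. Hence each $\bar\lambda$ which occurs is dominant, and so $\deg g\geq0$. The stabilizer $W_{\bar\lambda}$ is generated by the $r_i$ with $\bar\lambda_i=0$, so $n_{\ba,\mu}$ is constant for $\mu\in W_{\bar\lambda}\lambda$. On the other hand, the top part of $\sum_{\mu\in W\lambda}e^\mu$ is $\sum_{\mu\in W_{\bar\lambda}\lambda}e^\mu$. Thus $g^\tp$ is the top part of an element of $\bigoplus_\ba\chi^\ba\Z[\Lambda]^W$. We subtract this element and conclude by induction on the degree. \qed

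\section{Application to the twisted types}

Let $\mg$ be simply-laced, let $c=1$, and let $\sigma$ be a diagram automorphism of order $o\in\{2,3\}$. Let $t$ be a positive integer with $t\equiv\xi_{\sigma i}-\xi_i\pmod2$. So $t$ is odd if $\ell$ is even and $\mg=A_\ell$, and $t$ is even otherwise. Put $N=ot/2$, and define a permutation $\gamma$ of $V$ by
$$
  \gamma(i,n)=\bigl(\sigma i,\ n+\tfrac12(t+\xi_i-\xi_{\sigma i})\bigr).
$$
It corresponds to $Y_{i,b}\mapsto Y_{\sigma i,bq^t}$. Let $\T=(\C^\times)^V$ and let $\T^\gamma$ be the fixed subtorus. Its coordinates are the $y_v$ with $v\in\bar V=V/\langle\gamma\rangle$. We write $\bar\cY$ for its function field and $\bar\bY$ for its ring of Laurent polynomials over $\Z$. The uniqueness in Theorem \ref{thm:FM} gives $\gamma(\chi_v)=\chi_{\gamma v}$. So we obtain restrictions $\bar\chi_v\in\bar\bY$ for $v\in\bar V$, with $\bar\chi_v^\tp=y_v$.

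These functions arise as follows. By \cite[Theorem 4.15]{H}, the fundamental $q$-characters of a twisted quantum affine algebra are obtained from those of $U_q(\hat\mg)$ by identifying $Y_{i,b}$ with $Y_{\sigma i,\omega b}$, where $\omega$ is a primitive $o$-th root of unity. When $q$ is specialized to a root of unity, the resulting identifications on the lattice $S\times\Z$ form an infinite cyclic group. Its generator is either a translation, which is the case already treated, or a map $\gamma$ as above for a nontrivial power of $\sigma$.

Let $W^\sigma\subset W$ be the centralizer of $\sigma$. For a $\sigma$-orbit $O\subset S$, it contains the longest element $w_O$ of the parabolic subgroup attached to $O$.

\begin{thm}\label{thm:twisted}
\begin{enumerate}
\item The group $W^\sigma$ acts faithfully on $\bar\cY$, and its invariant field is $\C(\bar\chi_v;\,v\in\bar V)$.
\item The $W^\sigma$-invariant elements of $\bar\bY$ form the ring $\Z[\bar\chi_v;\,v\in\bar V]$, except when $t=o=2$ and $\mg=D_\ell$ with $\ell\geq3$, where $D_3=A_3$.
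\end{enumerate}
\end{thm}

\begin{proof}
(1) The first expression in \eqref{eq:r} is subtraction-free. So every $w\in W$ is defined at all positive real points of $\T$ and permutes them. These points are Zariski dense in $\T^\gamma$, and $\gamma r_i\gamma^{-1}=r_{\sigma i}$. Hence $W^\sigma$ acts birationally on $\T^\gamma$, and it fixes the $\bar\chi_v$.

Let $\pi:\T\to\operatorname{Hom}(\Lambda,\C^\times)$ be given by the $\by_P$. Call $y\in\T$ {\em regular} if $\Delta(y)\neq0$ and $\pi(y)$ has trivial stabilizer in $W$. The point $y_{(i,n)}=2^{h_i}$ of $\T^\gamma$ is regular. So a general point of $\T^\gamma$ is regular, and $W^\sigma$ acts faithfully.

By Proposition \ref{prop:jac}(1), if $\chi(y)=\chi(y')$, then $\pi(y')\in W\pi(y)$. We claim that a regular point $y$ is the only point with the given values $\chi(y)$ and $\pi(y)$. Let $y'$ have the same values. By Proposition \ref{prop:jac}(2), $\chi$ is a local biholomorphism at $y$ and at $y'$. So there is a biholomorphism $\psi$ between neighborhoods of $y$ and $y'$ with $\psi(y)=y'$ and $\chi\circ\psi=\chi$. We have $\pi(\psi(x))\in W\pi(x)$. Since $\pi(y)$ has trivial stabilizer, $\pi\circ\psi=\pi$ near $y$. By Corollary \ref{cor:IY}, the map $(\chi,\pi)$ is injective on a dense Zariski open set. So $\psi$ is the identity, and $y'=y$.

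Now let $y\in\T^\gamma$ be regular, and let $y'\in\T^\gamma$ satisfy $\bar\chi(y')=\bar\chi(y)$. Then $y'$ is regular, and $\pi(y')=w\pi(y)$ for a unique $w\in W$. Both $\pi(y)$ and $\pi(y')$ are fixed by $\sigma$, so $w\in W^\sigma$. By the claim, $w$ determines $y'$. Therefore $[\bar\cY:\C(\bar\chi)]\leq|W^\sigma|$, and (1) follows.

\smallskip
(2) Fix an orbit $O$. Let $P\subset\bar V$ be the set of vertices over $O$, which has $p=|O|t/2$ elements. Embed $R=\Z[y_u^{\pm1};\,u\notin P]$ in $\C$. We shall show that every $w_O$-invariant Laurent polynomial over $\C$ in the $y_v$ $(v\in P)$ is a polynomial in certain elements $z_v\in\bar\bY$ with top parts $y_v$. By Lemma \ref{lem:top}, the top part of a $W^\sigma$-invariant element of $\bar\bY$ then has no negative exponents. The induction in the proof of Proposition \ref{prop:jac}(1) gives (2).

Suppose first that the nodes of $O$ are pairwise non-adjacent, so that $w_O=\prod_{i\in O}r_i$. Then $P$ is a single circle of length $p$. The restriction of $f_v$ to $\T^\gamma$ is the corresponding sum of $p$ terms, multiplied by $1+\bX_P+\cdots+\bX_P^{N/p-1}$. This factor cancels in \eqref{eq:r}. So $w_O$ acts as the reflection of the circle $P$, and Lemma \ref{lem:laurent}(1) applies unless $p=2$ and $F_v=F_{v^+}$.

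We have $p=2$ only for $(|O|,t)=(1,4)$ or $(2,2)$, and then we may choose $\xi$ to be $\sigma$-invariant. In the first case the parity of $n$ is well defined on $\bar V$, and it shows that $F_v\neq F_{v^+}$. In the second case $F_v=F_{v^+}$ exactly when all neighbors of $O$ are fixed by $\sigma$. This is the excluded case. There $y_v/y_{v^+}$ is an invariant which is not a polynomial in the $\bar\chi_u$.

It remains to treat the two middle nodes of $A_\ell$ with $\ell$ even. Here $p=t$ is odd. Label $P$ by the exponent $k=2n+\xi_i\in\Z/p\Z$. Then
$$
  X_k=F'_k\,\frac{y_{k+1}}{y_ky_{k+2}},\qquad F_k'\in R^\times .
$$
By \eqref{eq:r} and \eqref{eq:X}, $w_O(y_k)/y_k$ is a function of the $X$'s on $P$ which does not depend on $\ell$. Put $z_k=y_k(1+X_k+X_kX_{k+1})$. As $p$ is odd, $1-\zeta+\zeta^2\neq0$ for every $p$-th root of unity $\zeta$. So we can rescale the $y_k$ over $\C$ to make all $F'_k$ equal to $1$. We are then in the case $\mg=A_2$, where
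$$
  z_k=\bar\chi_k=y_k+\frac{y_{k+1}}{y_{k+2}}+\frac1{y_{k+3}},
$$
and the invariant field of $w_O$ is $\C(z)$ by (1).

We check the hypothesis of Lemma \ref{lem:crit}. Put $\by=\prod_ky_k$. On $\T^\gamma$ we have $\Delta=\by^2(1-\by^{-1})^2(1-\by^{-2})$. By Proposition \ref{prop:jac}(2), the critical locus of $z$ is contained in the two irreducible hypersurfaces $\{\by=\eta\}$, $\eta=\pm1$. The point with all $y_k=\eta$ lies on $\{\by=\eta\}$. At this point $dz$ is, in logarithmic coordinates, a circulant matrix with the eigenvalues
$$
  \eta+\zeta-\zeta^2-\eta\zeta^3=\eta(1+\eta\zeta)(1-\eta\zeta^2)\qquad(\zeta^p=1).
$$
Since $p$ is odd, only the eigenvalue for $\zeta=1$ vanishes. The kernel is spanned by $(1,\ldots,1)$, which is not tangent to $\{\by=\eta\}$. So Lemma \ref{lem:crit} applies, and the $w_O$-invariant Laurent polynomials form the ring $\C[z]$.
\end{proof}

\begin{remark}
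The idea of constructing a reflection by descent from a covering quiver, when a circle is joined to itself, is also used by Choi \cite{Choi}. He applies it to the quivers of the symplectic groupoid of $n\times n$ triangular forms, and determines the invariant regular functions for even $n$.
\end{remark}

\end{document}
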